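\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\Large\bf Color confinement and an explicit mass gap\\[2mm]
in bosonized $QCD_2$}

\vspace{2cm}
{\bf Abstract}
\end{center}
\begin{quotation}
{\small We study the quantum light-cone Hamiltonian of $QCD_2$ in the
continuum, for any simple gauge group and any quark representation. Every
colored state has infinite energy, and for massive quarks the divergence is
uniform over the Fock space. For massless quarks we prove that the singlet
spectrum has no point between $M^2=0$ and $M^2=g^2(k+2h)^2/[2\pi(k+h)]$,
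where $k$ is the level of the color currents and $h$ the dual Coxeter
number. We also give an upper bound for the gap. For $SU(N)$ with adjoint
quarks, or with at least two fundamental flavors, the two bounds on $M^2$
differ by a factor smaller than $3/2$. No expansion or truncation is used.}
\end{quotation}
\end{titlepage}

\section{Introduction}

In two dimensions the gluon can be eliminated in favor of a linear potential
between color currents. In the light-cone gauge, with a gauge kinetic term
$-F^a_{\mu\nu}F^{a\mu\nu}/4g^2$, this gives the Hamiltonian \cite{ks,as}
\be
P^-=\frac12\int_0^\infty\frac{dq}{q}\,b^\dagger(q)\,\mathsf{m}^2\,b(q)
+\frac{g^2}{2\pi}\int_0^\infty\frac{dp}{p^2}\,J^a(p)^\dagger J^a(p) .
\label{ham}
\ee
Here $b(q)$ annihilates a quark or an antiquark, $\mathsf{m}^2$ is the matrix
of squared masses, and $J^a(p)$ is the Fourier transform of the color
current. The mass operator is $M^2=2P^+P^-$. For $SU(N)$ with fundamental
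quarks it was diagonalized at large $N$ by 't Hooft \cite{th}.

Ferrando and Vento \cite{fv} addressed confinement without the large $N$
limit. For two colors and one flavor they identified color with the winding
of a boson field. They observed that every winding configuration has infinite
classical energy, and concluded that only singlets survive. The light-cone
counterpart of this observation is also familiar: $J^a(0)$ is the color
charge, so Eq.~(\ref{ham}) diverges at $p=0$ on a colored state of finitely
many quarks \cite{bpp}. Neither argument controls a quantum cloud of
arbitrarily many soft pairs. Such clouds matter, since massless quarks can
screen external color charges completely \cite{gkms}.

A harder question is what the same interaction does to the singlets. For
massless quarks Eq.~(\ref{ham}) involves only the color currents
\cite{ks,as}. Delmastro, Gomis and Yu \cite{dgy} found the criterion for a
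gapped phase, namely the vanishing of the coset energy-momentum tensor, by
determining the states of zero energy. In the continuum, however, the absence
of such states does not by itself prevent the spectrum from extending down to
zero. The size of the gap is known from limiting cases and from numerical
work \cite{afs,kmx,dklp}. To our knowledge no lower bound for it has been
proved at finite rank and finite level.

In this paper we treat both questions for any simple gauge group and any
quark representation. Let $k$ be the level of the color currents and $h$ the
dual Coxeter number. We show that a Fock state has finite energy only if it
is a singlet. If the $p$ integral is cut off at $\eps$ and all quark masses
are at least $m$, then every normalized state in a color representation $R$
has energy
\be
E_\eps\ \geq\ \frac{j_R}{\eps}\,
\min\Big(\frac{g^2}{16\pi},\frac{m^2}{8k}\Big),
\label{uniform}
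\ee
where $j_R$ is the largest color isospin in $R$. Our main result concerns the
singlets. For massless quarks, the bottom $M_*^2$ of the nonzero spectrum of
$M^2$ obeys
\be
\frac{g^2}{2\pi}\,\frac{(k+2h)^2}{k+h}\ \leq\ M_*^2\ \leq\
\frac{3g^2}{\pi}\,(k+h).
\label{main}
\ee
Whenever the Fock space contains a current algebra primary in the adjoint
representation, the upper bound improves to
\be
M_*^2\ \leq\ \frac{g^2}{2\pi}\,\frac{(k+2h)(k+3h)}{k+h}.
\label{upper}
\ee

The idea is that the momentum carried by color and the Coulomb energy are
two moments, of orders $0$ and $-2$, of one positive function of $p$. The
moment of order $-1$ turns out to be a Laplacian on the loop group. It has a
gap because of Nakano's identity, which Teleman established for affine
algebras \cite{te} (see also \cite{fgt}). The Schwarz inequality then gives
the lower bound. An operator inequality of the same type as Nakano's was
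recently proposed by Nair for the kinetic energy of three dimensional
Yang--Mills theory \cite{na}.

\section{Color currents in the bosonized {\em free} theory}

Let $G$ be compact, connected and simple. We write the quarks in Majorana
components $i=1,\dots,d_V$, so that the generators $T^a$ are imaginary
antisymmetric matrices. They are normalized by
\be
[T^a,T^b]=if^{abc}T^c,\qquad f^{abc}f^{abd}=h\,\delta^{cd},\qquad
{\rm tr}\,T^aT^b=k\,\delta^{ab},\quad k>0 .
\ee
For $SU(N)$ one has $h=N$. Then $N_f$ fundamental Dirac flavors give $k=N_f$,
and one adjoint Majorana quark gives $k=N$. Color indices are always summed,
also inside squared norms.

The Fock space $\F$ is built with
$\{b_i(q),b_j^\dagger(q')\}=\delta_{ij}\delta(q-q')$ for $q,q'>0$, and
$P^+=\int dq\,q\,b^\dagger b$. The field and its current are
\be
\chi(x)=\int_0^\infty\frac{dq}{\sqrt{2\pi}}
\big(b(q)e^{-iqx}+b^\dagger(q)e^{iqx}\big),\qquad
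j^a=\tfrac12:\!\chi T^a\chi\!: .
\ee
For $p>0$ the transform $J^a(p)=\int dx\,e^{ipx}j^a(x)$ equals
$S^a(p)+C^a(p)$, with
\be
S^a(p)=\int_0^\infty\! dq\,b^\dagger(q)T^ab(q+p),\qquad
C^a(p)=\frac12\int_0^p\! dq\,b(p-q)T^ab(q).
\ee
The color charge is $Q^a=S^a(0)$.

We first give a meaning to the current on an arbitrary vector $\psi\in\F$.
Let $\psi_\nu$ be its component with $\nu$ quarks. At fixed $\nu$ the
operators $S^a(p)$ are uniformly bounded and strongly continuous in
$p\geq0$. The Schwarz inequality, applied to the integral over $[0,p]$, gives
\be
\int_0^\infty\frac{dp}{p}\,\|C^a(p)\psi_\nu\|^2\leq c_\nu\|\psi_\nu\|^2
\label{pair}
\ee
with a finite constant $c_\nu$. We may therefore define, with values in
$[0,\infty]$,
\be
\rho_\psi(p)=\sum_{\nu\geq0}\|S^a(p)\psi_\nu+C^a(p)\psi_{\nu+2}\|^2,
\qquad
A_s[\psi]=\frac{2}{k+h}\int_0^\infty\frac{dp}{p^s}\,\rho_\psi(p).
\label{moments}
\ee
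Restricting the sum to finitely many $\nu$ and the integral to a compact part
of $(0,\infty)$ gives a bounded quadratic form, invariant under $G$ and under
translations. Each $A_s$ is an increasing limit of such forms, and is
therefore invariant and lower semicontinuous.

We now pass to the variables of non-abelian bosonization \cite{wi}. This can
be done by a change of basis, without putting the system in a box. Set
\be
z=\frac{x-i}{x+i},\qquad
e_r(x)=\frac{1}{\sqrt\pi}\,\frac{z^{r-1/2}}{x+i},\qquad
r\in\mathbb{Z}+\tfrac12 .
\ee
The $e_r$ are an orthonormal basis of $L^2(\mathbb{R})$, and
$\bar e_r=e_{-r}$. Let $\mathcal{L}_n^{(\alpha)}$ be the Laguerre
polynomials. The functions
$\ell_n(p)=\sqrt2\,e^{-p}\mathcal{L}^{(0)}_n(2p)$, $n\geq0$, are an
orthonormal basis of $L^2(0,\infty)$, and
\be
\int_0^\infty dp\,\ell_n(p)e^{ipx}=i\sqrt{2\pi}\,e_{n+1/2}(x)
=\frac{z^n-z^{n+1}}{\sqrt2}.
\label{laplace}
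\ee
The modes $\chi_r=\int dx\,e_r\chi$ thus satisfy $\chi_r^\dagger=\chi_{-r}$
and $\chi_{n+1/2}=-i\int dq\,\ell_n b$. This identifies $\F$ with the
Neveu--Schwarz Fock space. We write $\F_0$ for the dense subspace of
polynomials in the $\chi_{-r}$ acting on the vacuum. Its wave functions are
polynomials times $e^{-\sum q}$.

The modes
$J^a_n=\int dx\,z^nj^a=\frac12\sum_r:\!\chi_rT^a\chi_{n-r}\!:$
satisfy $J_0^a=Q^a$ and, on $\F_0$,
\be
[J^a_l,J^b_n]=if^{abc}J^c_{l+n}+\frac k2\,l\,\delta^{ab}\delta_{l+n,0},
\qquad (J_n^a)^\dagger=J^a_{-n}.
\label{km}
\ee
By Eq.~(\ref{laplace}) they are related to the momentum space current through
\be
J^a_n-J^a_{n+1}=\sqrt2\int_0^\infty dp\,\ell_n(p)J^a(p),\qquad n\geq0 .
\label{modes}
\ee
Both sides are bounded between sectors of fixed quark number. Hence
Eq.~(\ref{modes}) holds, component by component, on all of $\F$.

We need two standard Virasoro algebras on $\F_0$ \cite{go}. That of the free
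quarks has $L_0=\sum_{r>0}r\chi_{-r}\chi_r$ and
$L_{-1}=L_1^\dagger=\sum_{r>0}(r+\frac12)\chi_{-r-1}\chi_r$. That of Sugawara
has
\be
L^c_0=\frac{1}{k+h}\Big(J^a_0J^a_0+2\sum_{n\geq1}J^a_{-n}J^a_n\Big),\qquad
L^c_1=\frac{2}{k+h}\sum_{n\geq0}J^a_{-n}J^a_{n+1},
\label{sugawara}
\ee
and $[L^c_l,J^a_n]=-nJ^a_{l+n}$. The differences $L'_n=L_n-L_n^c$ commute
with the currents. They form a unitary Virasoro representation with central
charge
\be
c'=\frac{d_V}{2}-\frac{k\dim G}{k+h},
\label{coset}
\ee
and they vanish if and only if $c'=0$. The recursion
$q\ell_n=(n+\frac12)\ell_n-\frac{n+1}2\ell_{n+1}-\frac n2\ell_{n-1}$ gives
\be
P^+=L_0-\tfrac12(L_1+L_{-1})=P_c+P',
\ee
where $P_c$ and $P'$ are the same combination of the $L^c_n$ and of the
$L'_n$.

Both pieces are non-negative. To see this, let $L_1^cv=0$ and $L_0^cv=wv$.
Since $\|L^c_{-1}v\|^2=2w\|v\|^2$, either $w=0$ and $P_cv=0$, or $w>0$. In
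the second case $P_c$ acts on the normalized vectors proportional to
$(L^c_{-1})^nv$ as a tridiagonal matrix, with entries $n+w$ and
$-\frac12\sqrt{(n+1)(n+2w)}$. This is the recursion of the polynomials
$\mathcal{L}_n^{(2w-1)}(2P)$. So for any polynomial $F$
\be
\|F(P_c)v\|^2=\|v\|^2\,\frac{4^w}{\Gamma(2w)}
\int_0^\infty dP\,|F(P)|^2P^{2w-1}e^{-2P},
\label{gamma}
\ee
and $P_c$ acts as multiplication by $P$. The space $\F_0$ is an orthogonal
sum of such towers. The same reasoning applies to $P'$.

For $\psi\in\F_0$ the vector $J^a(p)\psi$ is $e^{-p}$ times a polynomial in
$p$. Eq.~(\ref{modes}) can then be inverted as a finite sum,
\be
J^a(p)\psi=\frac1{\sqrt2}\sum_{n\geq0}\ell_n(p)(J^a_n-J^a_{n+1})\psi .
\label{expansion}
\ee
Integrating its squared norm and comparing with Eq.~(\ref{sugawara}), we get
\be
A_0[\psi]=\la\psi,P_c\psi\ra,\qquad\psi\in\F_0 .
\label{sumrule}
\ee
Polynomials are dense in $L^2$ of an exponentially decaying weight, so $\F_0$
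is a form core for $P^+$. Since $P'\geq0$, lower semicontinuity yields
\be
A_0[\psi]\leq\la\psi,P^+\psi\ra\qquad\mbox{for all }\psi\in\F .
\label{a0}
\ee

\section{The singlet sector of the bosonized {\em free} theory}

We turn to the moment $A_1$. Summing Eq.~(\ref{modes}) gives
\be
J^a_0-J^a_n=\int_0^\infty dp\,\varphi_n(p)J^a(p),\qquad
\varphi_n(p)=2e^{-p}\mathcal{L}^{(1)}_{n-1}(2p).
\ee
The functions $\sqrt{p/n}\,\varphi_n(p)$, $n\geq1$, are orthonormal. On a
singlet $J_0^a$ vanishes, and Bessel's inequality for $J^a(p)\psi/\sqrt p$
reads
\be
A_1[\psi]\geq\frac{2}{k+h}\sum_{n\geq1}\frac{\|J^a_n\psi\|^2}{n}.
\label{bessel}
\ee
We are thus led to the operator
\be
D=\sum_{n\geq1}\frac1n\,J^a_{-n}J^a_n .
\ee
It commutes with $G$ and preserves the eigenspaces of $L_0$, which are finite
dimensional. For every singlet $\psi\in\F_0$ it satisfies
\be
\|D\psi\|^2=\frac{k+2h}{2}\,\la\psi,D\psi\ra+
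\sum_{l,n\geq1}
\frac{\|(lJ^a_lJ^b_n+nJ^b_nJ^a_l)\psi\|^2}{nl\,(l+n)^2}.
\label{nakano}
\ee
This is the instance of Nakano's identity \cite{te,fgt} that we need. We
derive it directly from Eq.~(\ref{km}). All the sums below are finite.

Put $u^a_n=J^a_n\psi$ and $\mu_n=\|u^a_n\|^2$, so that
$\la\psi,D\psi\ra=\sum\mu_n/n$. With $t=l+n$, define
\be
X^{ab}_{l,n}=\tfrac12\{J^a_l,J^b_n\}\psi,\qquad Y^{ab}_t=if^{abc}u^c_t .
\ee
Then $\|Y_t\|^2=h\mu_t$, and
\be
J^a_lu^b_n=X^{ab}_{l,n}+\tfrac12Y^{ab}_t,\qquad
J^b_nu^a_l=X^{ab}_{l,n}-\tfrac12Y^{ab}_t .
\label{xy}
\ee
Commuting $J_l^a$ past $J^b_{-n}$ in $\la D\psi,D\psi\ra$ gives
\be
\|D\psi\|^2=\sum_{l,n\geq1}\frac1{nl}
\Big[\la J^b_nu^a_l,J^a_lu^b_n\ra
+if^{abc}\la u^a_l,J^c_{l-n}u^b_n\ra\Big]
+\frac k2\sum_{n\geq1}\frac{\mu_n}{n}.
\label{square}
\ee
By Eq.~(\ref{xy}), the first term in the bracket has real part
$\|X_{l,n}\|^2-h\mu_t/4$.

Consider the second term. Since $\psi$ is a singlet,
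$J_0^cu_n^b=if^{cbd}u_n^d$, and the terms with $l=n$ add up to
$h\sum\mu_n/n^2$. The terms with $l<n$ are the complex conjugates of those
with $l>n$. In the latter we replace $l$ by $t=l+n$ and use
\be
if^{abc}\la u^a_t,J^c_lu^b_n\ra=\la Y^{cb}_t,J^c_lu^b_n\ra
=\la Y_t,X_{l,n}\ra+\tfrac12h\mu_t .
\ee
The product $\la Y_t,X_{l,n}\ra$ is odd under $l\leftrightarrow n$, because
$Y_t$ is antisymmetric in color. After averaging over this exchange, the
off-diagonal terms contribute
\be
\sum_{l,n\geq1}\frac{2\,{\rm Re}\la Y_t,X_{l,n}\ra+h\mu_t}{tn}
=\sum_{l,n\geq1}\frac1{nl}
\Big[\frac{l-n}{t}\,{\rm Re}\la Y_t,X_{l,n}\ra+\frac h2\mu_t\Big].
\ee
We add the first term of Eq.~(\ref{square}) and complete the square,
\be
\|X_{l,n}\|^2+\frac{l-n}{t}\,{\rm Re}\la Y_t,X_{l,n}\ra+\frac h4\mu_t
=\Big\|X_{l,n}+\frac{l-n}{2t}Y_t\Big\|^2+\frac{nl}{t^2}\,h\mu_t .
\ee
By Eq.~(\ref{xy}), the squares make up the last sum in Eq.~(\ref{nakano}).
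There are $t-1$ pairs $(l,n)$ for each $t$, so the total coefficient of
$\mu_t$ in what remains is
\be
\frac{h(t-1)}{t^2}+\frac{h}{t^2}+\frac{k}{2t}=\frac{k+2h}{2t}.
\ee
This proves Eq.~(\ref{nakano}).

It follows that every nonzero eigenvalue of $D$ on singlets is at least
$(k+2h)/2$. Let $\Z$ be the closed span of the singlets in $\F_0$ annihilated
by $D$, that is, by all $J^a_n$ with $n\geq1$. Write $\psi_\perp$ for the
part of $\psi$ orthogonal to $\Z$. Different eigenspaces of $L_0$ contribute
additively to the right hand side of Eq.~(\ref{bessel}). Therefore
\be
A_1[\psi]\geq\Delta\,\|\psi_\perp\|^2,\qquad
\Delta=\frac{k+2h}{k+h},
\label{a1}
\ee
for every singlet $\psi\in\F$.

The space $\Z$ consists exactly of the singlets with $\rho_\psi=0$ almost
everywhere. One inclusion follows from Eq.~(\ref{expansion}) and lower
semicontinuity, and the other from Eq.~(\ref{a1}). If $c'>0$, then $\Z$
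contains the nonzero vector $L'_{-2}|0\ra$. If $c'=0$, then $L_0=L_0^c$
vanishes on $\Z$, so $\Z$ contains only multiples of the vacuum. This is the
alternative found in ref.~\cite{dgy}.

\section{The colored states of $QCD_2$}

We now switch on the interaction. Let $\mathsf{m}^2\geq0$ be $G$-invariant,
with least eigenvalue $m^2$. For $\eps\geq0$ the energy of any $\psi\in\F$ is
\be
E_\eps[\psi]=E^{\rm mass}[\psi]+E^{\rm Coul}_\eps[\psi],\qquad
E^{\rm Coul}_\eps[\psi]=
\frac{g^2}{2\pi}\int_\eps^\infty\frac{dp}{p^2}\,\rho_\psi(p),
\ee
where $E^{\rm mass}$ is the expectation value of the first term of
Eq.~(\ref{ham}). The theory without cutoff is $\eps=0$. For $\eps>0$ the
electric flux is followed only over distances of order $1/\eps$. We do not
use a principal value at $p=0$, since that would subtract the energy of this
flux by hand.

Our first statement is that {\em for all quark masses, zero included, the
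vectors of finite energy are singlets, and they are dense among the
singlets.} More precisely, every $\psi\in\F$ satisfies
\be
\liminf_{\eps\to0}\ \eps E_\eps[\psi]\ \geq\
\frac{g^2}{2\pi}\,\|Q^a\psi\|^2 .
\label{casimir}
\ee

To prove it, note that $\eps\,dp/p^2$ is a probability measure on
$(\eps,\infty)$ which concentrates at $p=0$ as $\eps\to0$. Fix $\nu$. By
strong continuity, the mean of $\|S^a(p)\psi_\nu-Q^a\psi_\nu\|^2$ in this
measure tends to zero. So does the mean of $\|C^a(p)\psi_{\nu+2}\|^2$, by
Eq.~(\ref{pair}) and dominated convergence, since $\eps/p\leq1$. The mean of
the $\nu$-th term of $\rho_\psi$ therefore tends to $\|Q^a\psi_\nu\|^2$. All
terms are non-negative, and Fatou's lemma gives Eq.~(\ref{casimir}). Since
$E_0\geq E_\eps$, a vector of finite energy has $Q^a\psi=0$.

Conversely, take a singlet with finitely many components, each smooth and
compactly supported in $(0,\infty)^\nu$. Such singlets are dense among all
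singlets. For them $\rho_\psi$ is bounded, has compact support and is
$O(p^2)$ at the origin, so $E_0[\psi]$ is finite. This completes the proof.

Eq.~(\ref{casimir}) concerns one fixed state. It leaves open that the color
could be hidden more and more cheaply by a cloud which changes with $\eps$.
Our second statement excludes this for massive quarks. Choose $T^1,T^2,T^3$
to generate the $SU(2)$ subgroup of a long root, so that $[T^1,T^2]=iT^3$.
For an irreducible representation $R$, let $j_R$ be the largest eigenvalue of
$Q^3$ in $R$. It is at least $\frac12$ unless $R$ is trivial. {\em If $m>0$,
then Eq.~(\ref{uniform}) holds for every $\eps>0$ and every normalized vector
of type $R$.}

The vectors of type $R$ form a tensor product of $R$ with a multiplicity
space. By Schur's lemma an invariant bounded form acts only on the second
factor, and the same is then true of the increasing limit $E_\eps$. We may
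thus assume $Q^3\psi=j_R\psi$. We may also assume that $E_\eps[\psi]$ is
finite. Let $\bar n$ be the mean number of quarks with momentum below
$2\eps$. Each of them costs at least $m^2/4\eps$, so
\be
\bar n\leq\frac{4\eps}{m^2}\,E^{\rm mass}[\psi].
\label{soft}
\ee

Put $T^\pm=T^1\pm iT^2$, $S=S^1-iS^2$ and $C=C^1-iC^2$. The next two
estimates are made at fixed quark number and then summed. First, $S(p)$ is a
one-body operator, and
\be
[S(p)^\dagger,S(p)]=2Q^3-\int_0^pdq\,b^\dagger(q)T^+T^-b(q).
\ee
The matrix $T^+T^-$ is non-negative and has trace $2k$. Hence
\be
\|S(p)\psi\|^2\geq2j_R-2k\bar n,\qquad p\leq2\eps .
\label{shift}
\ee

Second, the exclusion principle limits the pair term. Let
$\beta_i(x)=\int_0^{2\eps}dq\,e^{-iqx}b_i(q)$. For $p<2\eps$, the operator
$C(p)$ is the coefficient of $e^{-ipx}$ in $\frac12\beta(x)T^-\beta(x)$. By
the anticommutation relations, $\sum_i\alpha_i\beta_i(x)$ has operator norm
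$(2\eps\sum|\alpha_i|^2)^{1/2}$. Since $\sum_{ij}|T^-_{ij}|^2=2k$, the
Schwarz inequality gives
\be
\big\|\tfrac12\beta(x)T^-\beta(x)\psi\big\|^2
\leq k\eps\sum_j\|\beta_j(x)\psi\|^2 .
\ee
We integrate over $x$ and use Plancherel's theorem on both sides, to obtain
\be
\int_0^{2\eps}dp\,\|C(p)\psi\|^2\leq k\eps\,\bar n .
\label{pauli}
\ee

Finally, $\|(S+C)\psi\|^2\leq2\rho_\psi$, and so
$\|S\psi\|^2\leq4\rho_\psi+2\|C\psi\|^2$. Integrating this over
$[\eps,2\eps]$ and inserting Eqs.~(\ref{shift}), (\ref{pauli}) and
(\ref{soft}), we find
\be
j_R\leq\frac2\eps\int_\eps^{2\eps}dp\,\rho_\psi(p)+2k\bar n
\leq\eps\Big(\frac{16\pi}{g^2}E^{\rm Coul}_\eps[\psi]
+\frac{8k}{m^2}E^{\rm mass}[\psi]\Big).
\ee
This implies Eq.~(\ref{uniform}).

The form of this bound cannot be improved in general. Take all masses equal
to $m$. A single quark of very large momentum has $E_\eps$ close to
$g^2C_R/2\pi\eps$, where $C_R$ is its Casimir. A single quark of momentum just
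below $\eps$ has $E_\eps$ close to $m^2/2\eps$. Thus both entries of the
minimum are needed. Moreover, $\nu$ quarks in the same highest weight color
state, with momenta just below $\eps/2$, have $E_\eps$ close to
$\nu m^2/\eps$. Along this family the least energy grows linearly with $j_R$,
and not as the Casimir.

\section{The singlet spectrum of $QCD_2$}

A non-negative lower semicontinuous quadratic form is closed on the set where
it is finite \cite{si}. By the previous section, $E_0$ therefore defines a
self-adjoint operator $P^-\geq0$ on the space of singlets. It commutes with
translations, so $M^2=2P^+P^-$ is defined through the joint spectral measure.
We introduce the scale
\be
m_0^2=\frac{g^2(k+h)}{2\pi},\qquad\mbox{so that}\qquad
E_0^{\rm Coul}=\tfrac12m_0^2A_2 .
\ee

We can now prove the gap. {\em For massless quarks, $M^2$ vanishes on $\Z$
and is at least $\Delta^2m_0^2$ on the singlets orthogonal to $\Z$.} This is
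the lower bound in Eq.~(\ref{main}).

Let $\psi$ be a normalized singlet of finite energy and finite mean momentum.
The Schwarz inequality gives $A_1^2\leq A_0A_2$. Together with
Eqs.~(\ref{a0}) and (\ref{a1}), this yields
\be
2\la P^+\ra\,E_0^{\rm Coul}[\psi]\ \geq\ m_0^2A_0[\psi]A_2[\psi]
\ \geq\ \Delta^2m_0^2\,\|\psi_\perp\|^4 .
\label{product}
\ee
For massless quarks $\Z$ is the kernel of $P^-$, so its orthogonal complement
reduces both $P^+$ and $P^-$. Let $(p^+,p^-)$ be a point of their joint
spectrum in this complement. Apply Eq.~(\ref{product}) to unit vectors whose
spectral support shrinks to that point. The result is
$2p^+p^-\geq\Delta^2m_0^2$, as claimed.

When $c'=0$ the only massless state is the vacuum, and the bound extends to
massive quarks. In this case no quark is neutral, since a neutral quark would
give a vector in $\Z$. Every singlet orthogonal to the vacuum therefore
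contains at least two quarks. The Schwarz inequality gives
$2\la P^+\ra E^{\rm mass}\geq m^2\la\sum q\ra\la\sum 1/q\ra\geq4m^2$.
We add this to Eq.~(\ref{product}) and argue as before. The whole spectrum
above the vacuum then satisfies
\be
M^2\geq\Delta^2m_0^2+4m^2\qquad(c'=0).
\label{massive}
\ee

We return to massless quarks and prove the upper bounds. For a normalized
singlet orthogonal to $\Z$ one has
$M_*^2\leq\la\sqrt{2P^+P^-}\ra^2\leq2\la P^+\ra\la P^-\ra$, so it is enough
to exhibit trial states. Ours are of the kind used in
refs.~\cite{as,afs,kmx}. Suppose that a nonzero singlet $v\in\F_0$ is an
eigenvector of $L_0'$ and obeys
\be
L_0^cv=wv\quad(w>1),\qquad L_1^cv=L_1'v=0,\qquad J^a_nv=0\quad(n\geq2).
\label{trial}
\ee
We show that then
\be
M_*^2\leq w(2w-1)\,m_0^2 .
\label{variational}
\ee

Take $\psi=F(P_c)H(P')v$ with polynomials $F$ and $H$. It is orthogonal to
$\Z$, because $L_0^c$ vanishes on $\Z$. The vectors $u^a=J_1^av$ are
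annihilated by $L_1^c$ and $L_1'$. They have $L_0^c=w-1$, and the same $L_0'$
as $v$. Eq.~(\ref{expansion}) gives $J^a(p)v=-2pe^{-p}u^a$. It also shows
that $J^a(p)$ commutes with $P'$. Since $J^a(p)$ lowers $P^+$ by $p$, we get
\be
J^a(p)\psi=-2pe^{-p}F(P_c+p)H(P')u^a .
\ee
By Eq.~(\ref{gamma}), with $w-1$ in place of $w$,
\be
\rho_\psi(p)\propto p^2\int_p^\infty dP\,|F(P)|^2(P-p)^{2w-3}e^{-2P}.
\ee
The $p$ integral in Eq.~(\ref{moments}) is now a beta function. Up to a
factor independent of $s$,
\be
A_s[\psi]\propto B(3-s,2w-2)\int_0^\infty dP\,|F(P)|^2P^{2w-s}e^{-2P}.
\ee
That factor is fixed by Eq.~(\ref{sumrule}). Since
$B(1,2w-2)/B(3,2w-2)=w(2w-1)$, we find for normalized $\psi$
\be
2\la P^+\ra\la P^-\ra=w(2w-1)\,m_0^2\,
\big(\la P_c\ra+\la P'\ra\big)\,\la P_c^{-1}\ra .
\ee
The means of $P_c^{\pm1}$ are taken in the measure of Eq.~(\ref{gamma}), and
that of $P'$ in its analogue for $H$. By the density of polynomials we can
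choose $F$ so that $\la P_c\ra$ and $\la P_c^{-1}\ra$ approach $1$, and $H$
so that $\la P'\ra$ approaches $0$. This proves Eq.~(\ref{variational}).

The vector $v=L^c_{-2}|0\ra$ always satisfies Eq.~(\ref{trial}) with $w=2$,
because $J^a_nv=nJ^a_{n-2}|0\ra$. It gives $M_*^2\leq6m_0^2$, which is the
upper bound in Eq.~(\ref{main}).

Suppose next that $\F_0$ contains an adjoint primary. By this we mean nonzero
vectors $\phi^a$ with $J_0^a\phi^b=if^{abc}\phi^c$ and $J_n^a\phi^b=0$ for
$n\geq1$. They have $L_0^c=h/(k+h)$. Choose such a multiplet with the least
eigenvalue of $L_0$, so that $L_1'\phi^a=0$, and put $v=J^a_{-1}\phi^a$. From
Eq.~(\ref{km}),
\be
J_1^av=\tfrac12(k+2h)\phi^a\neq0,\qquad J^a_nv=0\quad(n\geq2),\qquad
L_1^cv=J_0^a\phi^a=0 .
\ee
Thus Eq.~(\ref{trial}) holds with $w=\Delta$, and Eq.~(\ref{variational})
becomes Eq.~(\ref{upper}). For adjoint quarks the vectors
$\chi^a_{-1/2}|0\ra$ are an adjoint primary. For $SU(N)$ with $N_f\geq2$
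fundamental flavors, one is formed by a quark and an antiquark of different
flavors, both in the mode $r=\frac12$.

We close this section with three examples. The model of ref.~\cite{fv} has
$k=1$ and $h=2$. Its lightest massive singlet obeys
\be
\frac{25}{6}\,\frac{g^2}{\pi}\leq M_*^2\leq9\,\frac{g^2}{\pi}.
\ee
For $SU(N)$ with $N_f\geq2$ flavors, the ratio of the two bounds is
$(N_f+3N)/(N_f+2N)$. The lower bound is therefore asymptotically exact as
$N_f/N\to\infty$, where it reduces to the Schwinger-like value
$g^2N_f/2\pi$ discussed in ref.~\cite{afs}.

For $SU(N)$ with one adjoint Majorana quark, $c'=0$ and $\Delta=\frac32$.
In terms of the coupling $\tilde g^2=g^2/2$ used in ref.~\cite{dklp}, the gap
above the vacuum satisfies
\be
\frac92\,\frac{\tilde g^2N}{\pi}\leq M_*^2\leq6\,\frac{\tilde g^2N}{\pi}
\qquad\mbox{for every }N\geq2 .
\label{adjoint}
\ee
The numerical estimate of the coefficient in ref.~\cite{dklp} is about $5.7$,
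with very little dependence on $N$. Our lower bound on the mass is about
$89\%$ of the mass found there.

\section{Screening and topology}

It is useful to compare with the massless theory on a light-like circle, with
antiperiodic quarks. There the $J_n^a$ are the Fourier modes of the current.
At resolution $L_0=K$ the mass operator is the finite matrix
\be
M_K^2=\frac{g^2K}{\pi}\sum_{n\geq1}\frac{J^a_{-n}J^a_n}{n^2}.
\ee
A normalized singlet orthogonal to its kernel has $\sum\mu_n\leq(k+h)K/2$, by
Eq.~(\ref{sugawara}) and $L_0'\geq0$. It also has
$\sum\mu_n/n\geq(k+2h)/2$, by Eq.~(\ref{nakano}). The Schwarz inequality then
shows that every nonzero singlet eigenvalue of $M_K^2$ is at least
$\Delta^2m_0^2$, for every $K$. For one adjoint Majorana quark, equality
holds on $J^a_{-1}\chi^a_{-1/2}|0\ra$. In that theory no better constant is
valid at all resolutions.

The colored sectors on the circle depend on the level. Since
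$[J^+_{-1},J^-_1]=2Q^3-k$, a normalized vector with $Q^3=j_R$ has
$2\mu_1\geq\|J_1^-\psi\|^2\geq2j_R-k$. On vectors of type $R$, therefore,
\be
M_K^2\geq\frac{g^2K}{\pi}\Big(j_R-\frac k2\Big).
\ee
In the model of ref.~\cite{fv} the color winding number is $2Q^3$ and $k=1$.
Hence all states with winding at least $2$ in absolute value are removed
uniformly as $K\to\infty$.

Winding $\pm1$ behaves differently. The creation modes of the baryon current
commute with the color currents. Acting on the one-quark doublet
$\chi_{-1/2}|0\ra$, they produce doublets with $M_K^2=0$ at every
half-odd-integer $K$. For massless quarks the order of limits thus matters.
Each colored vector of the continuum Fock space has infinite energy, by
Eq.~(\ref{casimir}), but the least mass in a regularized colored sector need
not diverge. This agrees with the screening found in ref.~\cite{gkms}, and
with the vanishing of Eq.~(\ref{uniform}) at $m=0$.

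The number $k+2h$ in the gap also has a topological meaning, although the
proof does not use it. The weight $1/n$ in $D$ is the inverse of the K\"ahler
metric on the space of based loops in $G$. For simply connected $G$, the
first Chern class of this space is $2h$ times the generator \cite{fr}, and
the line bundle associated with the current algebra has class $k$. Their sum
is the curvature term in Nakano's identity.

\section{Conclusion}

The conclusion of Ferrando and Vento, that only singlets have finite energy,
holds in the quantum light-cone theory for every simple gauge group, every
quark representation and all quark masses. For massive quarks it takes the
uniform form of Eq.~(\ref{uniform}). For massless quarks, the interaction
which removes the colored states also gives a squared mass of at least
$g^2(k+2h)^2/[2\pi(k+h)]$ to every singlet outside the coset sector $\Z$. In
particular, for a simple group with vector-like quarks, the condition $c'=0$
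of ref.~\cite{dgy} implies a spectral gap of explicit size in the continuum.

These are statements about the Hamiltonian of Eq.~(\ref{ham}) on its Fock
space, without zero modes. We have not proved that this quantization is
equivalent to the equal-time one used in ref.~\cite{fv}, and we make no claim
about Wilson loops. Nor have we shown that $M_*^2$ is an isolated eigenvalue.
The lower bound discards the sum of squares in Eq.~(\ref{nakano}), and
keeping part of it might narrow the interval in Eq.~(\ref{adjoint}).

\end{document}
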